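\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Forced and arbitrary sequences of patterned states in vegetation models for semi-arid ecosystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many dryland vegetation models pass through gaps, labyrinths and spots as precipitation falls. Cubic amplitude equations allow a short list of alternatives, and it has been conjectured that a sign change of their quadratic coefficient signals the standard sequence even where the truncation fails. We decide this question for weakly unstable two-component models on a hexagonal lattice, keeping the nonlinearity untruncated. The conjecture holds if one function computed from the kinetics has negative third derivative. Without this condition it is false, and the sequence can run backward. We also show that every finite sequence of gaps, stripes and spots can occur, each being the only stable state on a prescribed precipitation interval, and that any generic superposition of the critical modes can be made stable. Both are achieved without altering the kinetics near the uniform vegetated state. At explicit degenerate points of the model by von Hardenberg \textit{et al.}, the required changes are arbitrarily small in $C^2$.
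\end{abstract}

\maketitle

\section{Introduction}

Seen from the air, the vegetation of many drylands is arranged in regular patches. On level ground one finds bare gaps in a continuous cover, labyrinths, and isolated spots. Reaction-diffusion models for biomass and water produce all three through a Turing instability \cite{vonH,Rietkerk02}. In simulations they tend to appear in the order
\begin{equation}
\text{gaps}\to\text{labyrinth}\to\text{spots}\label{eq:seq}
\end{equation}
as precipitation is lowered. This ``standard'' sequence has been put forward as a warning sign of desertification \cite{Rietkerk04}. Its value for that purpose depends on which properties of a model force it, and on what can happen otherwise.

Bifurcation studies represent the three states by down-hexagons ($H^-$), stripes ($S$) and up-hexagons ($H^+$). LeJeune \textit{et al.} \cite{LeJeune} obtained \eqref{eq:seq} in this way for a one-field model. Gowda, Riecke and Silber \cite{GRS} unfolded a degenerate point at which two Turing bifurcations merge and the quadratic coefficient $a$ of the amplitude equations vanishes. They found a short list of scenarios, none with more than three stages. They conjectured that $a<0$ at the upper Turing point and $a>0$ at the lower one signal \eqref{eq:seq} even when no small-amplitude pattern is stable. Gowda \textit{et al.} \cite{GCIS} supported this with simulations of the model in \cite{Rietkerk02}. More recently, Dimatz and Kuperman \cite{DK} saw the morphology follow the quadratic coefficient in a nonlocal model, and Pinto-Ramos \textit{et al.} \cite{PSM} found the sequence spots $\to$ stripes $\to$ spots in a model with higher-order competition. The analysis in these studies stops at cubic order.

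Here we keep the instability weak but do not truncate the nonlinearity. The dynamics on the lattice is then governed by one function $F(s,p)$ of a biomass deviation $s$ and the precipitation $p$. The degenerate problem of \cite{GRS}, for two-component models, is the case of cubic $F$. We prove three results.
\begin{enumerate}
\item If $F_{sss}<0$, the only pattern at a Turing point is a stable regular hexagon whose type is the sign of $a$. A sign change of $a$ forces stable stripes in between. This proves the conjecture for an infinite-dimensional class of nonlinearities (Theorem \ref{thm:forced}).
\item In general the conjecture is false. Any of our models can be changed, with its uniform states, dispersion relation and quadratic coefficient held fixed, so that the order is spots $\to$ stripes $\to$ gaps (Theorem \ref{thm:reverse}).
\item The short list of \cite{GRS} extends to all finite sequences, and to generic planforms. This remains so if the kinetics is held fixed near the uniform branch, and with it the amplitude equations to every order (Theorem \ref{thm:all}).
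\end{enumerate}

Restricting a non-polynomial local free energy to the critical modes is an established device in the theory of soft crystals. Savitz \textit{et al.} \cite{SBL} express such energies through the distribution of values of a pattern, and tailor them to favor particular quasicrystals. Our construction of arbitrary planforms is in the same spirit. Prescribing a center manifold flow by the choice of a nonlinearity is also a known method \cite{Polacik}. In our setting the kinetics cannot depend on position, and precipitation enters only as a constant source.

Section \ref{sec:example} locates exact degenerate points in the model by von Hardenberg \textit{et al.} Section \ref{sec:form} derives the reduced problem, and Section \ref{sec:trans} proves the three results. Section \ref{sec:model} applies them to the model, and Section \ref{sec:disc} discusses their scope.

\section{Motivating example}\label{sec:example}

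The model by von Hardenberg \textit{et al.} \cite{vonH} for biomass $n$ and water $w$ is
\begin{equation}
\begin{aligned}
n_t&=\Big(\frac{\gamma w}{1+\sigma w}-\nu\Big)n-n^2+\nabla^2n,\\
w_t&=p-(1-\rho n)w-w^2n+\delta\nabla^2(w-\beta n).
\end{aligned}\label{eq:vonH}
\end{equation}
Given any $\delta>0$, put $\ell=1/(1+\delta)$ and choose
\begin{equation}
\rho=1,\quad \sigma=2(1-\ell),\quad \gamma=4\ell(2-\ell)^2,\quad \nu=\ell(3-2\ell),\quad \beta=\frac{4-3\ell}{4\ell(1-\ell)}.\label{eq:par}
\end{equation}
At $p_c=(2-\ell)/4$ the state $U_c=(\ell,1/2)$ is a uniform equilibrium. Its Jacobian and the diffusion matrix satisfy
\begin{equation}
J=\begin{pmatrix}-\ell&4\ell^2\\ 1/4&-1\end{pmatrix},\quad
D=\begin{pmatrix}1&0\\-\delta\beta&\delta\end{pmatrix},\quad
\det(J-k^2D)=\delta(k^2-\ell)^2.\label{eq:JD}
\end{equation}
The trace of $J-k^2D$ is negative, so this is a Turing point with wave number $q=\sqrt\ell$. We show in Section \ref{sec:model} that it has both degeneracies assumed in \cite{GRS}.

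To magnify its neighborhood, write $U=(n,w)$ and substitute
\begin{equation}
U\to U_c+\varepsilon U,\qquad p\to p_c+\varepsilon p.\label{eq:zoom}
\end{equation}
The quadratic terms acquire a factor $\varepsilon$, and all higher terms a factor $\varepsilon^2$. We take this form as the general problem and let the higher terms be arbitrary.

\section{Formulating the reduced problem}\label{sec:form}

We study
\begin{equation}
U_t=D\nabla^2U+JU+p\,e+\varepsilon B(U,U)+\varepsilon^2N(U,\varepsilon),\qquad e=(0,1)^T,\label{eq:model}
\end{equation}
where $B$ is symmetric bilinear and $N$ is smooth. We make two assumptions.

(A1) $D$ has first row $(1,0)$ and $D_{22}>0$. All eigenvalues of $J-k^2D$, $k\ge0$, have negative real part, except for a simple zero eigenvalue at $k=q>0$. The right and left null vectors of $L=J-q^2D$ satisfy $\phi_1=1$, $\psi\cdot\phi=1$ and $\psi_1\ne0$.

(A2) $\psi\cdot B(\phi,V)=0$ for every vector $V$.

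The uniform branch is $U=pX+O(\varepsilon)$, with $X=-J^{-1}e$. The vectors $X$ and $\phi$ are independent, because $(JX)_1=0$ and $(J\phi)_1=q^2$. Before the magnification \eqref{eq:zoom}, the quadratic coefficient is $2\psi\cdot B(\phi,\phi)$ and the $p$-derivative of the critical growth rate is $2\psi\cdot B(\phi,X)$. Thus (A2) is exactly the double degeneracy of \cite{GRS}. It also holds if $B=0$. In that case \eqref{eq:model} needs no magnification, and describes patterns of order-one amplitude over an order-one range of precipitation.

Let $\mathbf q_1,\mathbf q_2,\mathbf q_3$ have length $q$ and sum zero. Unless stated otherwise, the domain is the torus $T$ whose dual lattice they generate. Write $\av{\cdot}$ for the mean over $T$, and $P$ for the orthogonal projection onto
\[
E=\{u:\nabla^2u=-q^2u\}=\Big\{\sum_{j=1}^3 z_je^{i\mathbf q_j\cdot\mathbf x}+c.c.\Big\}.
\]
Let $L^\sharp$ invert $L$ on $\psi^\perp$ and annihilate $\phi$. With $V=pX+s\phi$, define
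\begin{equation}
F(s,p)=\psi\cdot N(V,0)-2p\,\psi\cdot B\big(X,L^\sharp B(V,V)\big)-C(p),\label{eq:F}
\end{equation}
where $C(p)$ makes $F(0,p)=0$. We fix a compact range of $p$ and a radius $R$, as large as we please. All statements about \eqref{eq:model} concern the ball $\|U-pX\|_{H^2(T)}\le R$ and sufficiently small $\varepsilon$.

\begin{lemma}\label{lem:red}
Equation \eqref{eq:model} has a locally invariant manifold $U=pX+u\phi+O(\varepsilon)$, $u\in E$. It contains all steady states in the ball, and attracts with asymptotic phase every solution that stays in the ball. In the time $\tau=\varepsilon^2t$, the flow on it is
\begin{equation}
u_\tau=PF(u,p),\label{eq:red}
\end{equation}
up to a remainder that respects the symmetries of $T$ and is $O(\varepsilon)$ in $C^3$. The same holds on any flat torus with $E\neq\{0\}$.
\end{lemma}

\begin{proof}
The operator $\mathcal L=D\nabla^2+J$ is sectorial. Zero is a semisimple eigenvalue with eigenspace $E\phi$, and the remaining spectrum is a positive distance to the left of the imaginary axis. Cut off the nonlinearity outside the ball by a smooth function of the $H^2$ norm. Its Lipschitz constant is then $O(\varepsilon)$. The center manifold theorem \cite{Henry,VI} gives a unique attracting invariant graph $U=pX+u\phi+Y(u,p,\varepsilon)$ with $P(\psi\cdot Y)=0$. It has any prescribed finite smoothness, and it is symmetric by uniqueness.

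Write $Y=\varepsilon Y_1+O(\varepsilon^2)$. At first order, invariance gives $PY_1=-L^\sharp PB(pX+u\phi,pX+u\phi)$. By (A2), and because $P$ annihilates constants,
\[
u_t=\varepsilon P\psi\cdot B(pX+Y,pX+Y)+\varepsilon^2P\psi\cdot N
=\varepsilon^2\big[2p\,\psi\cdot B(X,PY_1)+P\psi\cdot N(pX+u\phi,0)\big]+O(\varepsilon^3).
\]
This is \eqref{eq:red}.
\end{proof}

Set
\[
h=F_s,\qquad \mu(p)=F_s(0,p),\qquad a(p)=F_{ss}(0,p).
\]
Then $\mu$ and $a$ are the scaled linear and quadratic coefficients in $\dot z_1=\mu z_1+a\bar z_2\bar z_3+\cdots$. By Turing points we mean the zeros of $\mu$, so the lattice is held fixed. When $B=0$ the preferred wave number moves by only $O(\varepsilon^2)$, and these points agree at leading order with the thresholds on the whole plane. We often omit the argument $p$.

Equation \eqref{eq:red} is a gradient system. Its linearization at an equilibrium $u$ has the quadratic form
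\[
Q(v)=\av{h(u)v^2},\qquad v\in E,
\]
whose kernel contains the translation modes $\mathrm{span}(u_x,u_y)$. We call $u$ nondegenerate if there is no further kernel, and stable if moreover $Q\le0$.

A nondegenerate equilibrium persists in \eqref{eq:model} with the same number of unstable directions. To see this, add a drift term $\mathbf c\cdot\nabla u$ and apply the implicit function theorem transversally to the translations. If $u$ is even about some point, uniqueness gives $\mathbf c=0$. This covers stripes and hexagons. Other patterns may drift at speed $O(\varepsilon^3)$. Stable equilibria yield solutions that are asymptotically stable up to translation. Conversely, steady states of \eqref{eq:model} can accumulate only on equilibria of \eqref{eq:red} as $\varepsilon\to0$.

\begin{table}[h]
\caption{Stripes and hexagons of \eqref{eq:red} for arbitrary $F$.}\label{tab}
\begin{tabular}{lll}
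\hline
Solution & Branching equation\quad & Eigenvalues\\ \hline
$S$: $u=A\cos(\mathbf q_1\cdot\mathbf x)$, $A>0$ & $G(0,A)=0$ & $0$,\ \ $AG_A$,\ \ $\tfrac12A(G_A\pm G_m)$ $(\times2)$\\
$H^\pm$: $u=zu_H$, $\pm z>0$ & $\Gamma(z)=0$ & $0$ $(\times2)$,\ \ $\lambda_{\rm amp}=z\Gamma'(z)$,\\
& & $\lambda_{\rm ph}=3(\hat h_{\sqrt3}-\hat h_1)$,\ \ $\lambda_{\rm rh}=2(\hat h_2-\hat h_1)$ $(\times2)$\\ \hline
\end{tabular}
\end{table}

Table \ref{tab} lists the simplest equilibria. For stripes, define
\begin{equation}
G(m,A)=\frac1\pi\int_0^{2\pi}h(m+A\cos\omega)\sin^2\omega\,d\omega,
\quad\text{so that}\quad
\frac1\pi\int_0^{2\pi}F(m+A\cos\omega)e^{-i\omega}d\omega=A\,G(m,A).\label{eq:G}
\end{equation}
With $h_j=\av{h(u)\cos(j\mathbf q_1\cdot\mathbf x)}$, the eigenvalues are $h_0\pm h_2$ and, twice each, $h_0\pm h_1$. At $m=0$ we have $G=h_0-h_2$, and integration by parts gives $AG_A=2h_2$ and $AG_m=2h_1$. This yields the first row.

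For hexagons, let $u_H=2\sum_j\cos(\mathbf q_j\cdot\mathbf x)$. Symmetry and integration by parts give
\begin{equation}
PF(zu_H)=z\Gamma(z)u_H,\qquad \Gamma(z)=\frac{\av{h(zu_H)|\nabla u_H|^2}}{\av{|\nabla u_H|^2}}.\label{eq:Gamma}
\end{equation}
Let $\hat h_r$ be the Fourier coefficient of $h(zu_H)$ at wave vectors of length $rq$. A perturbation with amplitudes $\zeta_j$ obeys
\begin{equation}
\dot\zeta_1=\hat h_0\zeta_1+\hat h_1(\bar\zeta_2+\bar\zeta_3)+\hat h_{\sqrt3}(\zeta_2+\zeta_3)+\hat h_2\bar\zeta_1\label{eq:lin}
\end{equation}
and its cyclic permutations. There are four eigenspaces: equal real $\zeta_j$ (amplitude), equal imaginary $\zeta_j$ (phase), real $\zeta_j$ with sum zero (rhombic), and imaginary $\zeta_j$ with sum zero (translation). Subtracting the translation eigenvalue $\hat h_0+\hat h_1-\hat h_{\sqrt3}-\hat h_2=\Gamma=0$ from the phase and rhombic eigenvalues gives the second row.

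\section{Pattern transitions beyond the cubic truncation}\label{sec:trans}

\subsection{Models that force the standard sequence}

We call $F$ \emph{saturating} if $F_{sss}<0$ and $F_s\to-\infty$ as $|s|\to\infty$. Then $h$ is strictly concave. No other restriction is placed on the higher derivatives of $F$ or on the size of $a$. Equilibria are counted up to symmetry.

\begin{theorem}\label{thm:forced}
Let $F$ be saturating.
\begin{enumerate}
\item[(i)] If $\mu\le0$, every nonzero equilibrium of \eqref{eq:red} is a regular hexagon $zu_H$ with $az>0$. There are at most two, and if there are two, only the larger is stable. If $\mu=0$ and $a\neq0$, there is exactly one, and it is stable.
\item[(ii)] Suppose $\mu>0$ precisely on $(p_1,p_2)$. There is exactly one stripe solution at each $p$ in this interval. If $a(p_1)a(p_2)<0$, it is stable on a subinterval.
\end{enumerate}
Hence the pattern is $H^-$ at $p_2$ and $H^+$ at $p_1$ if and only if $a(p_2)<0<a(p_1)$, and stable stripes then occur between them.
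\end{theorem}

\begin{proof}
(i) Let $u=\sum_jr_j\cos\theta_j\neq0$ be an equilibrium, where $r_j\ge0$, $\theta_j=\mathbf q_j\cdot\mathbf x+\text{const}$, and $\theta_1+\theta_2+\theta_3=\Phi$. Use $\theta_1$ and $\vartheta=\theta_1+\theta_2$ as coordinates on $T$. At fixed $\vartheta$, the pattern is the one-dimensional wave
\[
u=m+\mathrm{Re}\big[(r_1+r_2e^{-i\vartheta})e^{i\theta_1}\big],\qquad m=r_3\cos\theta_3,\qquad \theta_3=\Phi-\vartheta,
\]
with amplitude $A=|r_1+r_2e^{-i\vartheta}|$. Let $g_0$ and $g_1$ be the means over $\vartheta$ of $G(m,A)$ and $G(m,A)e^{-i\vartheta}$. By \eqref{eq:G}, the conditions $\av{F(u)e^{-i\theta_1}}=\av{F(u)e^{-i\theta_2}}=0$ become
\begin{equation}
r_1g_0+r_2g_1=0,\qquad r_2g_0+r_1g_1=0.\label{eq:g}
\end{equation}
Jensen's inequality gives $G(m,A)\le h(m)$ and $\av{h(m)}\le h(0)$. Since $u\ne0$, at least one of these is strict after averaging, so $g_0<\mu\le0$. Equations \eqref{eq:g} imply $(r_1^2-r_2^2)g_0=0$. Permuting the indices, we get $r_1=r_2=r_3=r>0$.

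Now $g_1=-g_0$, so $\av{Ge^{i\theta_3}}=-g_0e^{i\Phi}$ and
\begin{equation}
\sin\Phi\,\av{G\sin\theta_3}=|g_0|\sin^2\Phi.\label{eq:phase}
\end{equation}
The function $G$ is even and concave in $A$, hence decreasing for $A>0$. The values $\theta_3$ and $-\theta_3$ give the same $m$, while
\[
A^2(\theta_3)-A^2(-\theta_3)=4r^2\sin\Phi\sin\theta_3.
\]
Pairing them shows that the left side of \eqref{eq:phase} is at most zero. Thus $\sin\Phi=0$, and $u$ is a translate of $zu_H$.

By \eqref{eq:Gamma}, $\Gamma$ is strictly concave and tends to $-\infty$ in both directions. Also $\Gamma(0)=\mu$ and $\Gamma'(0)=a$. This gives the number and sign of the nonzero roots. It also gives $\lambda_{\rm amp}<0$ at a simple outer root and $\lambda_{\rm amp}>0$ at an inner one.

For the other eigenvalues, apply Jensen's inequality with the weight $v^2$:
\begin{equation}
\frac{Q(v)}{\av{v^2}}<h\Big(\frac{\av{uv^2}}{\av{v^2}}\Big).\label{eq:Jensen}
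\end{equation}
Using \eqref{eq:lin} with $h(s)$ replaced by $s$, we see that the argument on the right is $z$ for translation modes, $-z$ for rhombic modes and $-2z$ for the phase mode. Translation modes have $Q=0$, so $h(z)>0$. Concavity and $h(0)\le0$ then give
\[
\lambda_{\rm rh}<h(-z)\le2h(0)-h(z)<0,\qquad \lambda_{\rm ph}<h(-2z)\le3h(0)-2h(z)<0.
\]

(ii) As $A$ increases from zero, $G(0,A)$ falls from $\mu$ to $-\infty$, with $G_A<0$. It therefore has one positive root $A(p)$, which is continuous and tends to zero at $p_1$ and $p_2$. Along this branch $G_m\to a(p_i)$ as $p\to p_i$. If the two limits have opposite signs, $G_m$ vanishes somewhere. Near that point $|G_m|<-G_A$, and the stripes are stable by Table \ref{tab}.
\end{proof}

By Section \ref{sec:form}, these stable states persist in \eqref{eq:model}. Any other steady state at $p_1$ or $p_2$ has amplitude tending to zero with $\varepsilon$.

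In one class of models the dispersion relation alone settles the matter. Suppose that $B=0$, that $N$ depends on $U$ only through the biomass, and that $X_1>0$. Then
\begin{equation}
F(s,p)=f(m+s)-f(m),\qquad f=\psi\cdot N(\cdot,0),\qquad m=pX_1,\label{eq:shift}
\end{equation}
where $m$ is the mean biomass deviation. For cubic $f$, this is the familiar mechanism by which mean density selects the phase in phase-field crystal models \cite{EG}.

\begin{corollary}\label{cor}
In the case \eqref{eq:shift}, suppose that $\mu''(p)<0$ for all $p$ and that $\mu$ is positive somewhere. Then there are two Turing points, and the standard sequence occurs. All patterns at $p\ge p_2$ are gaps, and all patterns at $p\le p_1$ are spots. Stripes are stable on exactly one interval, namely where their crest $m+A$ and their trough $m-A$ both have positive derivative in $p$.
\end{corollary}

\begin{proof}
We have $\mu=f'(m)$ and $a=d\mu/dm$. Since $\mu''<0$, we have $F_{sss}<0$. We take the hypothesis in its intended sense of a bounded instability interval, as in Theorem \ref{thm:forced}(ii); a concave $\mu$ with this property tends to $-\infty$ in both directions. So $F$ is saturating, with $a>0$ for $p\le p_1$ and $a<0$ for $p\ge p_2$, and Theorem \ref{thm:forced} applies.

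Form $G(m,A)$ with $h=f'$. The stripe amplitude solves $G(m,A(m))=0$, so $A'=-G_m/G_A$, and stability means $|A'|<1$. Since $G$ is jointly concave, the set $\{G\ge0\}$ is convex and $A(m)$ is concave. Hence $\{|A'|<1\}$ is an interval.
\end{proof}

Boundedness of the instability interval is part of the hypothesis of Corollary \ref{cor}. It excludes only the case of a monotone growth rate.

\subsection{Reversal of the sequence}

We next use the independence of $X$ and $\phi$. It lets us take $(\xi,s)$, defined by $U=\xi X+s\phi$, as coordinates on the biomass--water plane. The uniform branch is a curve $s=s_\varepsilon(\xi)=O(\varepsilon)$. For smooth $K$ with $K(0,\xi)=0$, add the term
\begin{equation}
\varepsilon^2\psi_1^{-1}K\big(s-s_\varepsilon(\xi),\xi\big)\label{eq:K}
\end{equation}
to the biomass equation. This term is a function of $n$ and $w$ alone. By \eqref{eq:F}, it replaces $F$ with $F+K$. Thus \emph{every} smooth function vanishing at $s=0$ is the reduced nonlinearity of some model. If $K$ vanishes to a given order at $s=0$, the old and new kinetics agree to that order along the exact uniform branch. We may cut $K$ off outside the range of values taken in the ball.

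\begin{theorem}\label{thm:reverse}
Take any model \eqref{eq:model} and any smooth function $d(p)$. There is a change \eqref{eq:K}, vanishing on the uniform branch together with its first and second derivatives, after which the following hold for small $\varepsilon$.
\begin{enumerate}
\item[(i)] Stable $H^+$ occurs only where $d>0$, and stable $H^-$ only where $d<0$.
\item[(ii)] A stable hexagon exists wherever $|d|\ge1$, and stable stripes exist near every zero of $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose the new nonlinearity
\[
\tilde F=\mu s+\tfrac12as^2+M(s^3+d\,s^4-s^5),
\]
with $M$ a large constant. The Fourier coefficients of $u_H^2$, $u_H^3$ and $u_H^4$ count walks on the triangular lattice. At lengths $(0,q,\sqrt3q,2q)$ they are $(6,2,2,1)$, $(12,15,6,6)$ and $(90,60,48,34)$. Table \ref{tab} gives
\begin{align*}
\Gamma&=\mu+az+Mz^2(15+60dz-340z^2),&
\lambda_{\rm amp}&=az+Mz^2(30+180dz-1360z^2),\\
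\lambda_{\rm ph}&=-3az+Mz^2(-108dz+180z^2),&
\lambda_{\rm rh}&=-2az+Mz^2(-6-72dz+260z^2).
\end{align*}

(i) The coefficient $a$ cancels in
\begin{equation}
\lambda_{\rm amp}+\tfrac13\lambda_{\rm ph}=Mz^2(30+144dz-1300z^2).\label{eq:comb}
\end{equation}
This exceeds $15Mz^2$ for $0<|z|\le z_0$, where $z_0$ depends only on $\max|d|$.

We must check that the remainder in Lemma \ref{lem:red} does not spoil this as $z\to0$. Let $Z(z)$ be the exact reduced field on the complex line $z_1=z_2=z_3=z$. At a real equilibrium, the left side of \eqref{eq:comb} equals
\[
\partial_{\mathrm{Re}\,z}\mathrm{Re}\,Z+\tfrac13\,\partial_{\mathrm{Im}\,z}\mathrm{Im}\,Z-\tfrac43\,Z/z.
\]
By symmetry, the only terms of $Z$ below third order are real multiples of $z$ and $\bar z^2$, and this expression annihilates both. The remainder therefore contributes $O(\varepsilon z^2)$. All hexagons with $|z|\le z_0$ are unstable.

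If $|z|\ge z_0$ and $dz\le0$, then $\lambda_{\rm ph}\ge180Mz^4-3|az|+O(\varepsilon)$. This is positive if $M$ is large and $\varepsilon$ is then taken small.

(ii) Divide $\tilde F$ by $M$ and let $M\to\infty$. For $|d|\ge1$, the equation $340z^2=15+60dz$ has a root with $dz>0$ and $|z|>0.3$. At this root the three eigenvalues, divided by $Mz^2$, are
\[
-15-340z^2,\qquad 27-432z^2,\qquad 12-148z^2.
\]
All are negative. At $d=0$, the limiting stripe equation is $G=\frac34A^2-\frac58A^4=0$. Its root $A^2=6/5$ has $G_A<0$, and $G_m=0$ by parity. These stable states persist for large finite $M$ and small $\varepsilon$.
\end{proof}

Start from a model with $a(p_2)<0<a(p_1)$, for instance \eqref{eq:shift} with $f(n)=n-n^3$. Let $d$ increase strictly, with $d(p_1)=-1$ and $d(p_2)=1$. The new model has exactly the same uniform branch, growth rates at all wave numbers, and quadratic coefficients. Yet its sequence is
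\[
H^+\to S\to H^-.
\]
Every stable $H^-$ state lies at lower precipitation than every stable $H^+$ state. So $H^-\to S\to H^+$ does not occur even as a subsequence, and the signs of $a$ are not a sufficient condition for it.

\subsection{Arbitrary sequences}

Call $u\in E$ \emph{rigid} if it has three properties:
\begin{itemize}
\item its critical points on $T$ are nondegenerate;
\item critical points of different type (maximum, saddle, minimum) have different values;
\item every $v\in E$ that vanishes at all critical points of $u$ is a translation mode.
\end{itemize}
Lemma \ref{lem:rigid} below shows that rigid patterns are generic.

\begin{theorem}\label{thm:all}
Take any model \eqref{eq:model} and disjoint compact precipitation intervals $I_1,\dots,I_k$. To each $I_j$ assign either a rigid pattern $u_j$ or, provided $\mu>0$ on $I_j$, one of $H^-$, $S$, $H^+$. There is a change \eqref{eq:K}, vanishing on a neighborhood of the uniform branch, after which the following hold for small $\varepsilon$ and all $p\in I_j$.
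\begin{enumerate}
\item[(i)] If $H^-$, $S$ or $H^+$ is assigned, there are finitely many steady states up to symmetry, and every solution that stays in the ball converges to one of them. The assigned pattern is stable. All the others are linearly unstable.
\item[(ii)] If $u_j$ is assigned, there is a stable, possibly drifting, pattern with $n=pX_1+u_j+O(\varepsilon)$. This part holds on any flat torus.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to construct, near each $I_j$, a function $\tilde F$ that equals $F$ for small $|s|$. A partition of unity in $p$ then joins the pieces.

(i) First consider $F_j=\mu s+\frac12\alpha s^2-\frac13s^3$, with a constant $\alpha\ne0$. Equation \eqref{eq:red} becomes the classical system
\[
\dot z_1=\mu z_1+\alpha\bar z_2\bar z_3-(|z_1|^2+2|z_2|^2+2|z_3|^2)z_1.
\]
Apart from the repelling origin, its equilibria are the following \cite{Hoyle}. We omit the translation eigenvalues.
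\begin{itemize}
\item Stripes, with eigenvalues $-2\mu$ and $-\mu\pm\alpha\sqrt\mu$.
\item Two hexagons, $\mu+\alpha z-5z^2=0$, with eigenvalues $-\mu-5z^2$, $-3\alpha z$ and $2z(z-\alpha)$.
\item For $\mu>\alpha^2$, mixed modes $(\alpha,y,y)$ with $3y^2=\mu-\alpha^2$. Their eigenvalues are $2(y^2-\alpha^2)$, $-y^2-2\alpha^2$, and a pair with product $6y^2(y^2-\alpha^2)$.
\end{itemize}
For $H^\pm$, choose $\pm\alpha>\max_{I_j}\sqrt\mu$. For $S$, choose $0<2\alpha<\min_{I_j}\sqrt\mu$. In each case all equilibria are nondegenerate and even about a point, and only the assigned one is stable.

Let $\chi$ be a smooth cutoff equal to one near zero, and put
\[
\tilde F=F_j+\chi(s/\eta)(F-F_j).
\]
Since $F-F_j=O(s^2)$, the function $\tilde F-F_j$ and its $s$-derivative are $O(\eta)$. The exact reduced field is thus a symmetric perturbation of the gradient field $PF_j$, and is $C^1$-small if we choose first $\eta$ and then $\varepsilon$ small. Each translation orbit of equilibria is normally hyperbolic. It persists with the same stability, and remains the largest invariant set in a fixed neighborhood \cite{HPS}.

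Inside each such neighborhood take a much smaller one. For a small enough perturbation, the potential of $PF_j$ increases at a definite rate outside the small neighborhoods. Its gain on a passage from a small neighborhood to the boundary of the large one exceeds its oscillation on the small one. The potential is bounded on the ball, so only finitely many passages occur. Every trajectory therefore ends in one large neighborhood, and converges to an equilibrium there. Lemma \ref{lem:red} transfers this to \eqref{eq:model}.

(ii) Write $u=u_j$. We first find smooth functions $k_\eta(s)$ such that, for every smooth $g$ on $T$,
\begin{equation}
\av{k_\eta(u)g}\to\sum_{\nabla u(\mathbf x)=0}\omega_{\mathbf x}\,g(\mathbf x)\quad\text{as }\eta\to0,\qquad\text{with all }\omega_{\mathbf x}>0.\label{eq:conc}
\end{equation}
Define the density $\varrho_g$ by $\int_Tk(u)g\,d\mathbf x=\int k(s)\varrho_g(s)\,ds$. The Morse lemma shows that it has van Hove singularities \cite{vanHove} at each critical value $c$. Let $W_c$ be the sum of $g/|\det\mathrm{Hess}\,u|^{1/2}$ over the critical points at that level. If they are minima or maxima, $\varrho_g$ jumps by $2\pi W_c$ or $-2\pi W_c$, respectively. If they are saddles, $\varrho_g=-2W_c\log|s-c|+O(1)$.

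Let $b$ be a bump function of integral one supported in $(0,1)$. In these three cases use
\[
\pm\frac1\eta\Big[b\Big(\frac{s-c}\eta\Big)-b\Big(\frac{c-s}\eta\Big)\Big]
\qquad\text{and}\qquad
\frac1{\eta|\log\eta|}\,b\Big(\frac{s-c}\eta\Big),
\]
respectively. The sum over $c$ satisfies \eqref{eq:conc}. Since $\{u=0\}$ has measure zero, we may also make $k_\eta$ vanish on a sufficiently short interval about $s=0$ without changing the limit.

Let $\mathcal C$ be the space of smooth functions vanishing near $s=0$, and define $\mathcal AK=PK(u)$. The space $\mathcal A\mathcal C$ is finite-dimensional, hence closed. It contains $\mathcal AF$, because $F$ is a uniform limit of elements of $\mathcal C$. Fix a linear right inverse $\mathcal R:\mathcal A\mathcal C\to\mathcal C$, and set $K_\eta(s)=-\int_0^sk_\eta$. For $v\in E$, integration by parts and \eqref{eq:conc} give
\[
q^2\av{K_\eta(u)v}=-\av{k_\eta(u)\,\nabla u\cdot\nabla v}\to0.
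\]
Thus $\mathcal AK_\eta\to0$. The function $K_*=K_\eta-\mathcal R\mathcal AK_\eta$ lies in $\mathcal C$ and satisfies
\[
\mathcal AK_*=0,\qquad \av{K_*'(u)v^2}\to-\sum\omega_{\mathbf x}v(\mathbf x)^2.
\]
By rigidity the limit is negative definite on the orthogonal complement of the translation modes. Fix $\eta$ so small that the same is true before the limit, and put
\[
\tilde F=F-\mathcal R\mathcal AF+MK_*.
\]
Then $\tilde F=F$ near $s=0$, and $u$ is an equilibrium for every $p$. It is stable throughout $I_j$ if $M$ is large.
\end{proof}

The intervals may fill all but an arbitrarily small part of $(p_1,p_2)$. In part (i), large spheres in $E$ are crossed inward, so solutions starting in a smaller concentric ball do stay in the ball.

The proof also shows that Theorem \ref{thm:forced} cannot be strengthened to exclude extra stages. If $F$ is saturating, omit the cutoff in $s$ and interpolate between $F$ and the $F_j$ in $p$ alone. The result is saturating, has the same $\mu$, and equals $F$ near both Turing points. Between them it displays any prescribed sequence of $H^-$, $S$ and $H^+$.

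\begin{lemma}\label{lem:rigid}
On the hexagonal torus, the rigid patterns form an open dense subset of $E$.
\end{lemma}

\begin{proof}
The conditions are open. Nondegeneracy of the critical points is generic by Sard's theorem, since the gradients of elements of $E$ span the plane at each point. The derivative of a critical value in the direction $v$ is the value of $v$ at the critical point. Since $E$ separates points, the critical values are generically distinct.

For the third property write $u=\sum r_j\cos\theta_j$. By symmetry it suffices to treat the connected region $0<r_1<\min(r_2,r_3)$, $0<\Phi<\pi$. Modulo translation modes, $E$ has the basis $\cos\theta_1,\sin\theta_1,\cos\theta_2,\cos\theta_3$. Critical points satisfy $r_1\sin\theta_1=r_2\sin\theta_2=r_3\sin\theta_3$.

Put $\alpha_j(\theta)=\arcsin(r_1\sin\theta/r_j)$. Each of the four equations
\[
\theta\pm\alpha_2(\theta)\pm\alpha_3(\theta)=\Phi
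\]
has exactly one root in $(0,\pi)$, and it is simple. Indeed, the left side runs from $0$ to $\pi$, and is concave, convex, or (for unlike signs) has positive derivative. The roots give four critical points that depend analytically on the parameters. With $C_j=\cos\alpha_j(\theta)$, the basis functions take the values
\[
(\cos\theta,\sin\theta,\pm C_2,\pm C_3)\ \text{ for like signs},\qquad
(-\cos\theta,-\sin\theta,\pm C_2,\mp C_3)\ \text{ for unlike signs}.
\]
We show that the determinant of these four rows is not identically zero.

As $r_1\to0$, the roots are
\[
\theta=\Phi-t\sin\Phi+t^2\sin\Phi\cos\Phi+O(r_1^3),\qquad t=r_1(\pm r_2^{-1}\pm r_3^{-1}).
\]
Replace each pair of rows by its sum and difference. The differences tend to $(0,0,2,\pm2)$. In each sum, the last two entries are $O(r_1^3)$. The first two form a vector of length near $2$, along the line at angle $\Phi+t^2\sin\Phi\cos\Phi+O(r_1^3)$. The values of $t^2$ for the two pairs differ by $4r_1^2/(r_2r_3)$. The determinant is therefore a nonzero multiple of $r_1^2\sin2\Phi$, up to $O(r_1^3)$. Being analytic, it is nonzero on a dense set.
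\end{proof}

Other tori supply further examples. The square pattern $\cos qx+\cos qy$ is rigid on its square cell, as one sees by evaluating $v$ at a maximum and a saddle. Judd and Silber \cite{JS} showed that squares bifurcate unstably in two-component systems when the quadratic coefficient vanishes. By Theorem \ref{thm:all} they can nevertheless be stable, with all local bifurcation coefficients unchanged.

\section{Pattern transitions in and near the model by von Hardenberg \textit{et al.}}\label{sec:model}

We return to \eqref{eq:vonH} with the parameters \eqref{eq:par}. To unfold the degenerate point, replace $\gamma$ by $(1+\varepsilon^2)\gamma$ and $\nu$ by $\nu+2\varepsilon^2\ell(2-\ell)$. This keeps $U_c$ an equilibrium at $p_c$, and \eqref{eq:zoom} brings the model to the form \eqref{eq:model}. From \eqref{eq:JD},
\[
\phi=\Big(1,\frac1{2\ell}\Big),\qquad
\psi=\psi_1\Big(1,\frac{4\ell^2}{2-\ell}\Big),\qquad
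\psi_1=\frac{2-\ell}{2+\ell},\qquad
X=\frac{(4\ell,1)}{1-\ell}.
\]
Write $U=(x,y/2\ell)$ and $\kappa=2(1-\ell)/(2-\ell)\in(0,1)$. Expanding the kinetics gives
\[
B_1(U,U)=-x^2+2xy-\kappa y^2,\qquad
\psi\cdot B(U,U)=-\psi_1(x-y)^2,\qquad
\psi\cdot N(U,0)=\frac{\psi_1}{2\ell}\big(4\ell^2y-2xy^2+\kappa^2y^3\big).
\]
The vector $\phi$ has $x=y=1$, so (A2) holds.

With $m=pX_1$, the vector $pX+s\phi$ has $x=m+s$ and $y=m/2+s$. The first row of $L$ acts as $-2\ell(x-y)$. Hence the second term of \eqref{eq:F} equals $-\psi_1mB_1/2\ell$, up to a function of $p$. Collecting terms,
\begin{equation}
F=\frac{\psi_1}{2\ell}\Big\{\Big[4\ell^2-\big(\tfrac72-\kappa-\tfrac34\kappa^2\big)m^2\Big]s-\big(5-\kappa-\tfrac32\kappa^2\big)ms^2-(2-\kappa^2)s^3\Big\}.\label{eq:FvonH}
\end{equation}
The three factors containing $\kappa$ are positive. So $F$ is saturating, there are two Turing points, and $a$ has the sign of $-m$. By Theorem \ref{thm:forced}, the model itself has stable gaps, stripes and spots in the standard order near \eqref{eq:par}, for every $\delta>0$.

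In the original variables, a change \eqref{eq:K} has height $O(\varepsilon^3)$ and varies on the scale $\varepsilon$. Its $C^2$ norm is therefore $O(\varepsilon)$. It leaves transport and the water equation untouched, and preserves the signs of the entries of the kinetic Jacobian near $U_c$. Theorems \ref{thm:reverse} and \ref{thm:all} now give the following.

\begin{corollary}
Fix $\delta>0$, the parameters \eqref{eq:par}, and any finite sequence of gaps, stripes and rigid patterns. Every $C^2$ neighborhood of the kinetics of \eqref{eq:vonH}, taken on a compact set about $U_c$, contains a model that displays this sequence as $p$ decreases, in the sense of Theorem \ref{thm:all}. It also contains a model with $a(p_2)<0<a(p_1)$ and the reversed sequence of Theorem \ref{thm:reverse}.
\end{corollary}

For reversal by a change of the form \eqref{eq:K}, $C^2$ cannot be replaced by $C^3$. If $K$ preserves $\mu$ and $a$ and has small third derivatives, then $F+K$ is still saturating, and Theorem \ref{thm:forced} gives the standard order.

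\section{Discussion}\label{sec:disc}

For weakly unstable two-component models, the signs of the quadratic coefficient predict the standard sequence when the reduced nonlinearity saturates. They then fix the pattern at each Turing point, at amplitudes where the cubic truncation need not be accurate, and they guarantee stable stripes in between. Without saturation the same signs are compatible with the opposite order. Moreover, no calculation confined to a sufficiently small neighborhood of the uniform branch can determine the stable states on a given interior precipitation interval. Robustness of \eqref{eq:seq} must come from an assumption on the kinetics over the whole range of biomass present in a pattern. Theorem \ref{thm:forced} and Corollary \ref{cor} provide assumptions of this kind that can be checked directly.

Our results have three limitations. First, as in the bifurcation analysis of \cite{GRS}, stability refers to a fixed lattice, so sideband instabilities and disordered labyrinths are not treated. Second, $\varepsilon$ must be small. We make no claim about \eqref{eq:vonH} at its usual parameters with $\delta=100$, or about the three-field model studied in \cite{GCIS}. Third, the models in Theorems \ref{thm:reverse} and \ref{thm:all} are constructed for the purpose. They show what local data fail to exclude, and do not show that such sequences are common in nature. Whether a concavity condition still forces the standard sequence under strong instability remains open.

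\end{document}
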